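\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\PGL}{\operatorname{PGL}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\title[Exceptions to ternary sums of polygonal numbers]{The size of the exceptional set for ternary sums of polygonal numbers}
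\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_m(x)$ be the $x$-th $m$-gonal number. We show that whenever $p_m(x)+p_m(y)+p_m(z)$ is almost universal, it represents every $n\gg_\eps m^{23+\eps}$, and all but $O_\eps(m^{7+\eps})$ natural numbers, even with $x,y,z$ positive. We also show that neither bound can be replaced by $O(m^3)$.
\end{abstract}
\maketitle

\section{Introduction}

For an integer $m\geq3$, put $p_m(x)=\frac{(m-2)x^2-(m-4)x}{2}$. Its values at integers $x\geq0$ are the $m$-gonal numbers, and its values at all $x\in\Z$ are the generalized $m$-gonal numbers. Cauchy proved Fermat's assertion that every natural number is a sum of $m$ numbers of the first kind. Legendre then showed that, for odd $m\geq5$, four summands suffice for every $n\geq28(m-2)^3$ (see \cite{MS}). This paper concerns the analogue of Legendre's bound for the ternary sum
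\[
P_m(x,y,z):=p_m(x)+p_m(y)+p_m(z).
\]
With $\N=\{1,2,\dots\}$, define the exceptional sets
\[
\cS_m:=\N\setminus P_m(\Z^3)\ \subseteq\ \cS_m^+:=\N\setminus P_m(\N^3).
\]
One calls $P_m$ \emph{almost universal} when $\cS_m$ is finite.

Haensch and Kane \cite{HK}, following the method of Duke and Schulze-Pillot \cite{DSP}, proved that $P_m$ is almost universal if $4\nmid m$ and $m\not\equiv2\pmod3$. They also proved that it is not if $4\mid m$ or $m\equiv2\pmod{12}$. Banerjee, Kane, and Kim \cite{BKK} used \cite{KK} to show that the remaining odd $m$ give almost universal sums. Thus $\cS_m$ is finite exactly when $m$ is odd or $m\equiv6,10\pmod{12}$. These theorems do not say how $\cS_m$ grows with $m$. We bound both its largest element and its cardinality, for all such $m$.

\begin{theorem}\label{thm:main}
Let $\eps>0$. If $m$ is odd or $m\equiv6,10\pmod{12}$, then
\[
\max\cS_m^+\ll_\eps m^{23+\eps}\qquad\text{and}\qquad\#\cS_m^+\ll_\eps m^{7+\eps}.
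\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The implied constants depend only on $\eps$, and no square class is excluded. We know of no published bound for $\cS_m$ in terms of $m$. For ternary lattices, as opposed to the lattice cosets that arise here, uniform estimates were given by Waibel \cite{Wai}.
\item The only ineffective ingredient is Siegel's theorem, which enters through \eqref{eqn:Siegel}. An effective form of it, for which see the recent preprint \cite{OA} and \cite{Gr}, makes the constants effective. We do not use those results.
\item The Lindel\"of hypothesis and Proposition \ref{prop:key} give $\max\cS_m^+\ll_\eps m^{7+\eps}$. The second bound in Theorem \ref{thm:main} obtains the resulting count of exceptions unconditionally.
\end{enumerate}
\end{remarks}

For $m\equiv2\pmod{12}$, it is shown in \cite{HK} that all but finitely many exceptions come from one square class. This statement admits the same refinement.

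\begin{theorem}\label{thm:2mod12}
If $m\equiv2\pmod{12}$, then both bounds of Theorem \ref{thm:main} hold for the set of $n\in\cS_m^+$ such that $2(m-2)n+3\left(\frac{m-4}2\right)^2$ is not three times a square.
\end{theorem}

The average number of representations of $n$ has order $(n/m^3)^{1/2}$, so we expect that both exponents in Theorem \ref{thm:main} can be lowered to $3+\eps$. We are unable to prove this. We can show, however, that the exact analogue of Legendre's bound is false.

\begin{theorem}\label{thm:lower}
For all sufficiently large $m$, the set $\cS_m$ has $\gg m^3\log m$ elements, and it contains an integer $\gg m^3(\log m)^2/\log\log m$.
\end{theorem}

After completing the square, our task is to find a point on the sphere $X^2+Y^2+Z^2=\ell$ in a prescribed class modulo an integer $q\asymp m$. Ellenberg, Michel, and Venkatesh \cite{EMV} studied the distribution of such points in residue classes by Linnik's method. We use Waldspurger's formula, together with local estimates in the spirit of Clozel and Ullmo \cite{CU}, to show that a missed class forces a sum of central $L$-values to be large. We then bound this sum by a cubic moment. This strategy is due to Humphries and Radziwi\l\l\ \cite{HR}, who used it to find points in every spherical cap of radius $\ell^{-1/24+\eps}$ for squarefree $\ell$. See also Liu, Masri, and Young \cite{LMY} for Heegner points in the level aspect. Our first bound is a non-archimedean counterpart of the result of \cite{HR}. It rests on the following estimate, in which $\chi_t:=\left(\frac{\cdot}{t}\right)$ and $\cF_k(N)$ is the set of normalized newforms of weight $k$, trivial character, and level dividing $N$.

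\begin{theorem}\label{thm:cubic}
Let $k\geq2$ be even, let $N$ be squarefull, and let $t\geq1$ be odd, squarefree, and coprime to $N$. Then
\[
\sum_{f\in\cF_k(N)}L\!\left(\tfrac12,f\otimes\chi_t\right)^3\ll_{k,\eps}(Nt)^{1+\eps}.
\]
\end{theorem}

For $N=1$ and $k\geq12$ this is due to Conrey and Iwaniec \cite{CI}, and Petrow and Young \cite{PY} treated squarefree $N$. Much of the squarefull case is covered by Petrow and Young \cite{PY2} and Hu, Petrow, and Young \cite{HPY}. The families in \cite{HPY} leave aside levels exactly divisible by a prime or by a small power of $2$, and such levels occur in our problem. We therefore give a complete proof. Its main input is the character sum bound of \cite{CI}. Its arrangement as a sum over integral matrices is inspired by Bykovski\u\i\ \cite{By} and Wu \cite{Wu}.

Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:algebraic} we study the lattice coset attached to $P_m$ and reduce the problem to $L$-values. Section \ref{sec:analytic} contains the proof of Theorem \ref{thm:cubic} and a mean square estimate. The two parts are combined in Section \ref{sec:link}, where Theorems \ref{thm:main}, \ref{thm:2mod12}, and \ref{thm:lower} are proved.

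\section{Preliminaries}\label{sec:prelim}

Throughout, $\eps$ is an arbitrarily small positive number which may change from line to line. Implied constants may depend on $\eps$ and on the weights of the modular forms involved. We write $e(x):=e^{2\pi ix}$.

\subsection{Setup for the algebraic part: Lattice cosets and quaternions}

Assume that $4\nmid m$, and set
\[
(q,h,\kappa):=\begin{cases}(2(m-2),\,4-m,\,4)&\text{if $m$ is odd},\\ \left(m-2,\,\frac{4-m}2,\,2\right)&\text{if $m\equiv2\pmod4$}.\end{cases}
\]
Then $q$ is even, $(q,h)=1$, $8\mid\kappa q$, and $(qx+h)^2=\kappa q\,p_m(x)+h^2$. For $n\in\N$ write
\[
\ell:=\kappa qn+3h^2=tr^2,\qquad t\text{ squarefree}.
\]
We have $\ell\equiv t\equiv3\pmod8$ and $\ell>q$. Moreover, since $\ell\equiv3h^2\pmod q$,
\begin{equation}\label{eqn:gcd}
(\ell,q)\mid3,\qquad\text{and}\qquad(r,q)=1\text{ unless }\ord_3(q)=1.
\end{equation}

Let $\mathbb B$ be the rational Hamilton quaternions, with reduced norm $\nr$ and Hurwitz order $\cO$. Let $V$ be the space of pure quaternions with the form $Q=\nr$, and put $L:=\cO\cap V=\Z^3$ and $\nu:=(h,h,h)$. Representations of $n$ by $P_m$ correspond to vectors of norm $\ell$ in the coset $qL+\nu$. As $\sqrt\ell/2>1\geq h$, a vector whose coordinates are all at least $\sqrt\ell/2$ gives a representation with $x,y,z\in\N$.

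Conjugation identifies $G:=SO(V)$ with $\mathbb B^\times/\Q^\times$. Put
\[
K_p:=SO(L_p),\qquad U_p:=\{g\in K_p:g\nu\equiv\nu\bmod qL_p\},
\]
and let $K:=\prod_pK_p$ and $U:=\prod_pU_p$. For odd $p$ we identify $\cO_p$ with $M_2(\Z_p)$, so that $L_p$ consists of the matrices of trace zero and $K_p=\PGL_2(\Z_p)$. Since $\cO_2$ is the only maximal order of $\mathbb B_2$, we have $K_2=G(\Q_2)$.

Give $[G]:=G(\Q)\backslash G(\A)$ its invariant probability measure. The space $L^2([G])$ is a multiplicity-free sum of irreducible representations $\sigma=\bigotimes_v\sigma_v$. The one-dimensional ones are $\omega\circ\nr$, with $\omega$ a Hecke character and $\omega^2=1$. The others correspond injectively to newforms $f$ of trivial character and weight $\dim\sigma_\infty+1$ \cite{JL}. We need three facts about the latter.

\subsubsection{Conductors}\label{sec:conductor}
If $a\geq1$ and $\sigma_p$ has a non-zero vector fixed by $1+p^a\cO_p$, then the exponent of $p$ in the level of $f$ is at most $2a$ for odd $p$, and at most $2a+1$ for $p=2$. This is the usual relation between depth and conductor; see \cite[Chapters 6 and 13]{BH}. The exponent is zero if $p$ is odd and $\sigma_p$ has a non-zero $K_p$-fixed vector.

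\subsubsection{Matrix coefficients}
For odd $p$, the representation $\sigma_p$ is tempered by Deligne's theorem. If the $K_p$-translates of a unit vector $\phi_p$ span a space of dimension $\delta$, then \cite[Theorem 2]{CHH} gives
\begin{equation}\label{eqn:CHH}
|\langle g\phi_p,\phi_p\rangle|\leq\delta(d+1)p^{-d/2}\qquad\text{for }g\in K_p\left(\begin{smallmatrix}p^d&0\\0&1\end{smallmatrix}\right)K_p,\quad d\geq0.
\end{equation}

\subsubsection{Toric periods}
By the three squares theorem, there is $v_0\in L$ of norm $\ell$. Its stabilizer in $G$ is the torus $\T=E^\times/\Q^\times$, where $E=\Q(v_0)$ has discriminant $-t$. Let $\mathfrak o$ be the ring of integers of $E$. Normalize the Haar measure on $\T(\Q_p)$ so that the image of $\mathfrak o_p^\times$ has volume $1$, and let $\mathcal P(\phi)$ be the mean of $\phi$ over $[\T]:=\T(\Q)\backslash\T(\A)$.

By local multiplicity one, the restriction of $\mathcal P$ to $\sigma$ is a product of local functionals. If $\phi=\bigotimes_v\phi_v$ is a product of unit vectors, then Waldspurger's formula (\cite{Wal}, \cite[Theorem 1.4]{YZZ}) gives, in these normalizations,
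\begin{equation}\label{eqn:Wald}
|\mathcal P(\phi)|^2\ll\frac{L(\frac12,f)L(\frac12,f\otimes\chi_t)}{\sqrt t\,L(1,\chi_t)^2L(1,\ad f)}\prod_p|\beta_p|,
\end{equation}
where
\[
\beta_p:=\frac{L_p(1,\chi_t)L_p(1,\ad f)}{\zeta_p(2)L_p(\frac12,f)L_p(\frac12,f\otimes\chi_t)}\int_{\T(\Q_p)}\langle\tau\phi_p,\phi_p\rangle\,d\tau.
\]
The quotient of Euler factors is bounded absolutely, by temperedness. One has $\beta_p=1$ if $p\nmid2t$ and $\phi_p$ is fixed by the units of a maximal order containing $\mathfrak o_p$.

\subsection{Setup for the analytic part: Newforms and $L$-functions}

\subsubsection{Central values}
For $f\in\cF_k(N)$, let $\lambda_f(n)\ll n^\eps$ be the normalized Hecke eigenvalues. Twists always denote the associated newforms. We have $\#\cF_k(N)\ll N^{1+\eps}$, and every newform of trivial character has non-negative central value \cite{Guo}. The theorems of Siegel and of Hoffstein and Lockhart \cite{HL} state that
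\begin{equation}\label{eqn:Siegel}
L(1,\chi_t)\gg t^{-\eps}\quad(t>1),\qquad L(1,\ad f)\gg N^{-\eps}.
\end{equation}

For any cusp form $f=\sum a_f(n)n^{(k-1)/2}e(nz)$, put
\[
\cB_Y(f):=\sum_{n\geq1}\frac{a_f(n)\chi_t(n)}{\sqrt n}\,w\!\left(\frac nY\right),\qquad w(x):=x^{k/2}e^{-2\pi x}.
\]
Suppose that $f$ is a newform of level $N_f$ coprime to $t$, with root number $\epsilon_f$. Then $f\otimes\chi_t$ has level $N_ft^2$ and root number $\epsilon_f\chi_t(-N_f)$, and $\cB_Y(f)=Y^{-k/2}(f\otimes\chi_t)(i/Y)$. Hecke's integral representation therefore reads
\begin{equation}\label{eqn:Hecke}
L\!\left(\tfrac12,f\otimes\chi_t\right)=\frac{(2\pi)^{k/2}}{\Gamma(k/2)}\bigl(1+\epsilon_f\chi_t(-N_f)\bigr)\int_0^{t\sqrt{N_f}}\cB_Y(f)\,\frac{dY}Y.
\end{equation}
The range $Y\leq1$ contributes $O(1)$.

\subsubsection{The Petersson formula}
Let $\mathcal H$ be an orthogonal basis of $S_k(\Gamma_0(M))$, and put $\omega_f:=\Gamma(k-1)(4\pi)^{1-k}\langle f,f\rangle^{-1}$. For even $k\geq2$ we have \cite[Chapter 14]{IK}
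\begin{equation}\label{eqn:Pet}
\sum_{f\in\mathcal H}\omega_fa_f(n_1)\overline{a_f(n_2)}=\delta_{n_1=n_2}+2\pi i^{-k}\sum_{M\mid c}\frac{S(n_1,n_2;c)}cJ_{k-1}\!\left(\frac{4\pi\sqrt{n_1n_2}}c\right).
\end{equation}
A normalized newform of level dividing $M$ has $\omega_f\gg M^{-1-\eps}$.

\subsubsection{Mean values and a character sum}
For $T,Z\geq1$ and arbitrary complex coefficients, we have
\begin{align}
\sum_{n\leq Z}\Bigl|\sum_{f\in\cF_k(N)}\alpha_f\lambda_f(n)\Bigr|^2&\ll(NZ)^\eps(N+Z)\sum_f|\alpha_f|^2,\label{eqn:DI}\\
\sideset{}{^*}\sum_{t\leq T}\Bigl|\sideset{}{^*}\sum_{n\leq Z}\alpha_n\chi_t(n)\Bigr|^2&\ll(TZ)^\eps(T+Z)\sum_n|\alpha_n|^2,\label{eqn:HB}\\
\sum_{\psi\bmod t}\int_{-T}^T\left|L\!\left(\tfrac12+iy,\psi\right)\right|^4dy&\ll(tT)^{1+\eps},\label{eqn:fourth}
\end{align}
where $*$ restricts a sum to odd squarefree integers. These are the dual form of the spectral large sieve \cite[Theorem 2]{DI}, the quadratic large sieve \cite[Theorem 1]{HB}, and the classical fourth moment bound \cite[Chapter 10]{Mo}. Finally, Conrey and Iwaniec \cite[Sections 13 and 14]{CI} proved that, for every odd prime $p$ and every character $\psi$ modulo $p$,
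\begin{equation}\label{eqn:CI}
\sum_{x,y\bmod p}\chi_p\bigl(xy(x+1)(y+1)\bigr)\psi(xy-1)\ll p.
\end{equation}

\section{Algebraic estimates}\label{sec:algebraic}

We begin with the local structure of $qL+\nu$. In this section $a:=\ord_p(q)$. The first part of the next lemma is a primitive version of the local solvability proved in \cite{HK}.

\begin{lemma}\label{lem:local}
Let $p$ be a prime.
\begin{enumerate}
\item The coset $qL_p+\nu$ contains a vector $v_p\notin pL_p$ of norm $\ell$.
\item We have $[K_p:U_p]\leq12p^{2a}$, and $U_p=K_p$ if $a=0$. Hence $[K:U]\ll q^{2+\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p\nmid q$, take $v_p=\left(\begin{smallmatrix}0&-\ell\\1&0\end{smallmatrix}\right)$. Suppose that $p\mid q$. The squares of the elements of $1+p^a\Z_p$ form the group $1+2p^a\Z_p$, except that they form $1+8\Z_2$ when $p^a=2$. In either case $1+\kappa qn/h^2=\xi^2$ for some $\xi\in1+p^a\Z_p$, and we take $v_p=(h\xi,h,h)$.

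(2) For $a\geq1$, the index is the size of the orbit of $\nu$ in $L_p/p^aL_p$. Each vector in the orbit has norm $3h^2$ modulo $p^a$ and has a unit coordinate. Once the other two coordinates are chosen, there are at most four choices for this one.
\end{proof}

Put $N:=2q^2$, which is squarefull because $q$ is even. Part (1) of the next lemma expresses the spinor genus computations of \cite{HK,BKK} in terms of characters.

\begin{lemma}\label{lem:spectrum}
Let $\sigma\subset L^2([G])$ be irreducible and non-trivial, with $\sigma^U\neq0$.
\begin{enumerate}
\item If $\sigma$ is one-dimensional, then $m\equiv2\pmod{12}$ and $\sigma=\chi_3\circ\nr$.
\item Otherwise, the level of the corresponding newform divides $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\sigma=\omega\circ\nr$. The ring of integers of $\Q(\nu)\cong\Q(\sqrt{-3})$ lies in $\cO$, so its local units map into $U_p$. For $p\neq3$ their norms fill $\Z_p^\times$. Thus $\omega$ is unramified at every prime other than $3$, and so $\omega=\chi_3$. If $3\nmid q$, this contradicts $U_3=\PGL_2(\Z_3)$. If $m$ is odd, then $\ord_2(q)=1$. Every vector of norm $3h^2$ in $L_2$ has odd coordinates, so $U_2=G(\Q_2)$ in this case. This contradicts $\chi_3(2)=-1$, since $2$ is a reduced norm. Hence $12\mid m-2$.

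(2) For $p\mid q$, the group $U_p$ contains the image of $1+p^a\cO_p$, so Section \ref{sec:conductor} applies.
\end{proof}

Fix vectors $v_p$ as in Lemma \ref{lem:local}. By Witt's theorem there are $\gamma_p\in G(\Q_p)$ with $\gamma_pv_p=v_0$. We take $v_p=v_0$ and $\gamma_p=1$ for almost all $p$, and regard $\gamma=(\gamma_p)$ as an element of $G(\A)$ with $\gamma_\infty=1$.

\begin{lemma}\label{lem:period}
If $\sigma$ corresponds to the newform $f$ and $\phi\in\sigma^U$ is a unit vector, then
\[
|\mathcal P(\gamma\phi)|^2\ll\ell^{-\frac12+\eps}L\!\left(\tfrac12,f\right)L\!\left(\tfrac12,f\otimes\chi_t\right).
\]
\end{lemma}

\begin{proof}
The functional $\phi\mapsto\mathcal P(\gamma\phi)$ on the finite-dimensional tensor product $\sigma^U$ is a product of local functionals. Its norm is therefore attained at a product of unit vectors, and we may assume that $\phi$ has this form.

Apply \eqref{eqn:Wald} to $\gamma\phi$. For $p\nmid q\ell$ we have $\mathfrak o_p=\Z_p[v_0]\subset\gamma_p\cO_p\gamma_p^{-1}$, so $\beta_p=1$. For the other primes we claim that, with $j:=\ord_p(r)$,
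\begin{equation}\label{eqn:Ip}
I_p:=\int_{\T(\Q_p)}|\langle\gamma_p^{-1}\tau\gamma_p\phi_p,\phi_p\rangle|\,d\tau\ll(a+j+1)^2p^{-j}.
\end{equation}
This gives $\prod_p|\beta_p|\ll\ell^\eps/r$, and the lemma then follows from \eqref{eqn:Siegel}.

Since $2$ is inert in $E$ and $r$ is odd, \eqref{eqn:Ip} holds for $p=2$ with $I_2\leq1$. Let $p$ be odd. Every non-trivial element of $\T(\Q_p)$ is represented by $z+v_0/r$ for a unique $z\in\Q_p$, and $dz/|z^2+t|_p$ is a Haar measure. It gives the image of $\mathfrak o_p^\times$ volume at least $1-1/p$. Rescaling $z$ by $r$, we find that
\[
d\tau\leq\frac32\,p^{-j}\frac{dz}{|z^2+\ell|_p}\qquad\text{for }\tau=z+v_0.
\]
The range $z\notin\Z_p$ contributes $O(p^{-j})$ to $I_p$.

For $z\in\Z_p$, the matrix $\gamma_p^{-1}\tau\gamma_p=z+v_p$ is primitive, because $v_p$ is primitive of trace zero and $p$ is odd. Its determinant is $z^2+\ell$. Hence \eqref{eqn:CHH} applies with $d=\ord_p(z^2+\ell)$ and $\delta\leq12p^{2a}$. The congruence $z^2\equiv-\ell\pmod{p^d}$ has at most $2p^{\min(j,d/2)}$ solutions, so
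\[
I_p\ll p^{-j}\sum_{d\geq0}p^{\min(j,d/2)}\min\left\{1,(d+1)p^{2a-d/2}\right\}.
\]
If $j=0$, the sum is $O(a+1)$, as one sees by splitting it at $d=8a$. If $j>0$, then $p^a\leq3$ by \eqref{eqn:gcd}, and the sum is $O((j+1)^2)$.
\end{proof}

Fix a real polynomial $F$ on $\R^3$ which has mean $1$ on the unit sphere and is non-positive at every point of the sphere having a coordinate less than $1/2$. Such a polynomial exists by the Weierstrass approximation theorem, since $1/\sqrt3>1/2$. Let $\cF$ be the union of the sets $\cF_k(N)$ for even $k\leq2\deg F+2$. These weights are bounded absolutely.

\begin{proposition}\label{prop:key}
Let $n\in\cS_m^+$, and assume that $t\neq3$ if $m\equiv2\pmod{12}$. Then
\[
\sum_{f\in\cF}L\!\left(\tfrac12,f\right)L\!\left(\tfrac12,f\otimes\chi_t\right)\gg\frac{\ell^{\frac12-\eps}}N.
\]
\end{proposition}

\begin{proof}
For an adelic vector $x$ of norm $\ell$, let $\Phi(x):=F(x_\infty/\sqrt\ell)$ if $x_p\in U_pv_p$ for all $p$, and let $\Phi(x):=0$ otherwise. Define a function on $[G]/U$ by the finite sum
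\[
R(g):=\sum_{v\in V,\ Q(v)=\ell}\Phi(g^{-1}v).
\]
Only vectors of $qL+\nu$ contribute to $R(1)$. Since $n\in\cS_m^+$, the choice of $F$ gives $R(1)\leq0$.

Let $\mathcal A$ be the orthogonal sum of the spaces $\sigma^U$ with $\dim\sigma_\infty\leq2\deg F+1$. Then $R\in\mathcal A$. The restrictions to $G(\R)$ of the functions in $\mathcal A$ lie in a fixed finite-dimensional space. The map $G(\R)\times U\to[G]$ is at most $24$-to-one, because $\#SO(L)=24$. It follows that
\begin{equation}\label{eqn:sup}
|\phi(1)|^2\ll\int_{G(\R)}|\phi(g)|^2\,dg\ll[K:U]\,\|\phi\|^2\qquad(\phi\in\mathcal A),
\end{equation}
where $G(\R)$ has total mass $1$.

The group $G(\Q)$ is transitive on the vectors of norm $\ell$. Hence, for $\phi\in\mathcal A$,
\[
\langle\phi,R\rangle=\int_{\T(\Q)\backslash G(\A)}\phi(g)\Phi(g^{-1}v_0)\,dg.
\]
The integrand is supported on the open set $\T(\Q)\backslash\T(\A)\gamma(G(\R)\times U)$, whose volume we call $\mu>0$. This set is a single orbit of the compact group $[\T]\times G(\R)\times U$, which preserves the measure. Therefore
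\begin{equation}\label{eqn:unfold}
\langle\phi,R\rangle=\mu\int_{G(\R)}F\bigl(g^{-1}v_0/\sqrt\ell\bigr)\,\mathcal P(\gamma g\phi)\,dg.
\end{equation}

Taking $\phi=1$ shows that $R_0:=R/\mu-1$ is orthogonal to the constants. If $t\neq3$, then $\chi_3\circ\nr$ is a non-trivial character of $[\T]$ by class field theory, so its period vanishes. By Lemma \ref{lem:spectrum}, the function $R_0$ thus has components only in representations corresponding to forms in $\cF$. We bound the norm of each component by \eqref{eqn:unfold} and Lemma \ref{lem:period}. Since $R_0(1)\leq-1$, \eqref{eqn:sup} and Lemma \ref{lem:local} give
\[
1\ll q^{2+\eps}\|R_0\|^2\ll N\ell^{-\frac12+\eps}\sum_{f\in\cF}L\!\left(\tfrac12,f\right)L\!\left(\tfrac12,f\otimes\chi_t\right).\qedhere
\]
\end{proof}

\section{Analytic estimates}\label{sec:analytic}

We first prove Theorem \ref{thm:cubic}. Let $k,N,t$ be as in its statement, and write $\chi:=\chi_t$ and $M:=Nt$. We may assume that $M$ is large. A quantity is \emph{negligible} if it can be made smaller than any prescribed power of $1/M$. For integers $a,b,c,d$, define
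\[
\cK_t(a,b,c,d):=\chi_t(ad-bc)\sum_{\substack{x,y\bmod t\\cxy+dx+ay+b\equiv0}}\chi_t(xy)=\prod_{p\mid t}\cK_p(a,b,c,d).
\]

\begin{lemma}\label{lem:K}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $p\mid abcd$, then $\cK_p$ depends only on which entries are divisible by $p$. It is $\pm1$ if exactly one entry is, and $\pm(p-1)$ if exactly $a,d$ or exactly $b,c$ are. Otherwise it is zero.
\item If $p\nmid abcd$, then $\cK_p=\sum_{\psi\bmod p}\eta(\psi)\psi(bc)\overline\psi(ad)$, where $\eta(\psi)\ll1$ for all $\psi$, and $\eta(\psi_0)\ll1/p$ for the principal character $\psi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that exactly one entry vanishes modulo $p$. We solve the congruence for one variable and use $\sum_x\chi_p(x(x+1))=-1$. This gives $-1$ if the entry is $a$ or $d$, and $-\chi_p(-1)$ if it is $b$ or $c$. If exactly $a,d$ or exactly $b,c$ vanish, then there are $p-1$ solutions with $xy\neq0$, and $\chi_p(xy)$ is constant on them. In all other cases $p\mid ad-bc$.

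(2) Put $u=bc/(ad)$, and substitute $x=-b/(d(x'+1))$ and $y=-b/(a(y'+1))$. This gives
\[
\cK_p=\sum_{x'y'=1-u}\chi_p\bigl(x'y'(x'+1)(y'+1)\bigr).
\]
Expand this function of $u\neq0$ in multiplicative characters. Then $(p-1)\eta(\psi)$ is, up to sign, the sum \eqref{eqn:CI} for $\overline\psi$. For $\psi_0$, the sum over all $x',y'$ is $1$ and the terms with $x'y'=1$ contribute $-\chi_p(-1)$. Hence $(p-1)\eta(\psi_0)=1+\chi_p(-1)$.
\end{proof}

Choose an orthogonal basis $\mathcal H\supseteq\cF_k(N)$ of $S_k(\Gamma_0(M))$ consisting of eigenforms for the Hecke operators of index $l$ coprime to $M$, with normalized eigenvalues $\lambda_f(l)$. Fix a smooth function $\Psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $X:=Nt^2M^\eps$, put
\[
\Lambda(f):=\sum_{(l,M)=1}\frac{\lambda_f(l)\chi(l)}{\sqrt l}\Psi\!\left(\frac lX\right),\qquad\mathcal C(Y):=\sum_{f\in\mathcal H}\omega_f\Lambda(f)|\cB_Y(f)|^2.
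\]
We assume that $1\leq Y\leq t\sqrt N$, and set $H:=Y/t$, so that $1/t\leq H\leq\sqrt N$.

\begin{lemma}\label{lem:matrix}
If $C_0$ is a sufficiently large fixed power of $M$, then
\begin{equation}\label{eqn:matrix}
\mathcal C(Y)=\frac{\Gamma(k)\chi(-1)}{(2\pi i)^kt}\sum_{a,b,c,d}\cK_t(a,b,c,d)\,\Psi\!\left(\frac lX\right)\Psi\!\left(\frac c{C_0}\right)\frac{l^{k/2-1}}{z^k}+O(M^\eps).
\end{equation}
Here $l:=ad-bc$ and $z:=c/H-Hb-i(a+d)$, and the sum is over the integers with $l>0$, $c>0$, $N\mid c$, and $(ad,N)=1$.
\end{lemma}

\begin{proof}
Expand $\mathcal C(Y)$, use $\lambda_f(l)a_f(n_1)=\sum_{j\mid(l,n_1)}a_f(ln_1/j^2)$, and apply \eqref{eqn:Pet}. The diagonal terms have $l=jj'$, $n_1=jn$, and $n_2=j'n$. They contribute
\[
\ll\sum_{jj'\leq2X}\sum_{n\geq1}\frac{w(jn/Y)w(j'n/Y)}{jj'n}\ll M^\eps.
\]
For the other terms we use the identity
\[
\sum_{j\mid(l,n_1,c)}j\,S\!\left(\frac{ln_1}{j^2},n_2;\frac cj\right)=\sum_{\substack{\alpha,\delta\bmod c\\\alpha\delta\equiv l}}e\!\left(\frac{\alpha n_1+\delta n_2}c\right)=:S_l(n_1,n_2;c),
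\]
which follows by sorting the second sum according to $j=(\delta,c)$. Since $(l,M)=1$, these terms equal
\[
2\pi i^{-k}\sum_{(l,M)=1}\frac{\chi(l)}{\sqrt l}\Psi\!\left(\frac lX\right)\sum_{N\mid c}\frac1{tc}\sum_{n_1,n_2\geq1}\chi(n_1n_2)S_l(n_1,n_2;tc)\,\Omega(n_1,n_2),
\]
where
\[
\Omega(u,v):=\frac{w(u/Y)w(v/Y)}{\sqrt{uv}}J_{k-1}\!\left(\frac{4\pi\sqrt{luv}}{tc}\right).
\]
By Weil's bound and $J_{k-1}(x)\ll x$, inserting the factor $\Psi(c/C_0)$ costs $M^{O(1)}C_0^{-1/3}\ll1$.

Extend $\Omega$ by zero to a continuous function on $\R^2$. Express $\chi(n_1)$ and $\chi(n_2)$ through Gauss sums and apply Poisson summation. The sum over $n_1,n_2$ becomes
\[
\frac{\chi(-1)}t\sum_{a,d\in\Z}\ \sum_{\substack{x,y\bmod t\\(a+cx)(d+cy)\equiv l\bmod tc}}\chi(xy)\iint\Omega(u,v)\,e\!\left(\frac{au+dv}{tc}\right)du\,dv.
\]
The congruence says that $ad-l=bc$ for an integer $b$, and that $cxy+dx+ay+b\equiv0\pmod t$. Together with $\chi(l)$, the sum over $x,y$ thus gives $\cK_t$.

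To evaluate the integral, rescale $u,v$ by $Y$ and put $Z:=H/c$. We integrate over $u$ by means of
\[
\int_0^\infty u^{\frac{k-1}2}J_{k-1}\bigl(2\sqrt{\beta u}\bigr)e^{-su}\,du=\beta^{\frac{k-1}2}s^{-k}e^{-\beta/s}\qquad(\operatorname{Re}s>0),
\]
after which the integral over $v$ is a gamma integral. The result is
\[
\frac1{tc}\iint\Omega(u,v)\,e\!\left(\frac{au+dv}{tc}\right)du\,dv=\frac{\Gamma(k)}{(2\pi)^{k+1}}\cdot\frac{Z^kl^{\frac{k-1}2}}{\bigl((1-iZa)(1-iZd)+Z^2l\bigr)^k},
\]
and $(1-iZa)(1-iZd)+Z^2l=Zz$. This gives \eqref{eqn:matrix}. Finally,
\begin{equation}\label{eqn:z}
|z|^2=a^2+d^2+(Hb)^2+(c/H)^2+2l.
\end{equation}
For $l\leq2X$ and $c\leq2C_0$, this and $ad=l+bc$ imply that
\begin{equation}\label{eqn:tail}
(1+|a|)(1+|d|)\ll M^{O(1)}|z|.
\end{equation}
The dual sum therefore converges absolutely, also for $k=2$, which justifies the use of Poisson summation.
\end{proof}

\begin{lemma}\label{lem:C}
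We have $\mathcal C(Y)\ll M^\eps$.
\end{lemma}

\begin{proof}
By \eqref{eqn:z}, we have $|l^{k/2-1}z^{-k}|\leq|z|^{-2}$. We first treat the terms of \eqref{eqn:matrix} with a zero entry. If $b=0$, then $l=ad$, and $|\cK_t|\leq(c,t)$ by Lemma \ref{lem:K}. These terms contribute
\[
\ll\frac{M^\eps}t\sum_{l\leq2X}\sum_{N\mid c}\frac{(c,t)}{l+(c/H)^2}\ll\frac{M^\eps}t\sum_{l\leq2X}\frac H{N\sqrt l}\ll M^\eps.
\]
If $a=0$, then $l=-bc$ is divisible by $N$, and $|\cK_t|\leq(d,t)$. These terms contribute
\[
\ll\frac{M^\eps}t\sum_{\substack{l\leq2X\\N\mid l}}\sum_{d\in\Z}\frac{(d,t)}{l+d^2}\ll\frac{M^\eps}t\sum_{\substack{l\leq2X\\N\mid l}}\left(\frac tl+\frac1{\sqrt l}\right)\ll M^\eps.
\]
The case $d=0$ is symmetric.

Now let $abcd\neq0$. Fix the signs of the entries, and use smooth dyadic partitions of unity to localize to
\[
|a|\asymp A,\quad|b|\asymp B,\quad c\asymp C,\quad|d|\asymp D,\quad l\asymp\Delta.
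\]
By \eqref{eqn:tail}, we may assume that all these parameters are $M^{O(1)}$, so there are $O(M^\eps)$ pieces. Put $R:=\max(AD,BC)$ and $T:=1+R/\Delta$. A non-empty piece has $\Delta\ll\min(X,R)$.

Fix also the greatest common divisors $t_a,t_b,t_c,t_d$ of $a,b,c,d$ with $t$; there are $O(M^\eps)$ choices. Let $t_i$ be the product of the primes of $t$ that divide exactly $i$ entries. By Lemma \ref{lem:K}, we may assume that $t=t_0t_1t_2$, so that $t_at_bt_ct_d=t_1t_2^2$. The same lemma gives, with new coefficients $\eta(\psi)$,
\begin{equation}\label{eqn:Kexp}
\cK_t=\sum_{\psi\bmod t_0}\eta(\psi)\psi(bc)\overline\psi(ad),\qquad\eta(\psi)\ll M^\eps t_2,\quad\eta(\psi_0)\ll M^\eps\frac{t_2}{t_0}.
\end{equation}

We next separate the variables. Let $W$ be the smooth weight of our piece, including the factor $l^{k/2-1}z^{-k}$. View it as a function of
\[
\log|a|,\quad\log|b|,\quad\log c,\quad\xi:=\log|ad/(bc)|.
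\]
On its support $|z|\asymp A+D+HB+C/H$ by \eqref{eqn:z}, so $W\ll1/R$. Since $l=bc(\pm e^\xi-1)$, each derivative in one of the first three variables costs a factor $O(1)$, and each derivative in $\xi$ costs $O(T)$. The support has measure $O(1/T)$, because $\xi\ll1/T$ on it when $T$ is large. Fourier inversion thus gives
\[
W=\int_{\R^3}\int_\R\widehat W(s,y)\,|a|^{is_1}|b|^{is_2}c^{is_3}\left|\frac{ad}{bc}\right|^{iy}dy\,ds,
\]
where, for every $J>0$,
\[
\widehat W(s,y)\ll_J\frac1{RT}(1+|s|)^{-J}\left(1+\frac{|y|}T\right)^{-J}.
\]
We keep a redundant smooth dyadic cutoff in each of $a,b,c,d$. At a negligible cost, we restrict to $|s|\leq M^\eps$ and $|y|\leq M^\eps T$.

For given $\psi,s,y$, the sum over $a,b,c,d$ is now, up to a factor of modulus one, a product of four sums
\[
\Sigma_i=\sum_{(n,M_i)=1}\psi^{\pm1}(n)n^{iy_i}w_0(n/Z_i).
\]
Here $M_i\mid M$, $y_i=\pm y+O(M^\eps)$, and $w_0$ is a fixed smooth function of compact support in $(0,\infty)$. The lengths $Z_i$ are $A/t_a$, $B/t_b$, $C/(Nt_c)$, and $D/t_d$, so that
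\begin{equation}\label{eqn:lengths}
Z_1Z_2Z_3Z_4\leq\frac{R^2}{Nt_1t_2^2}.
\end{equation}

If $\psi=\psi_0$ and $|y|\leq M^{2\eps}$, we use $\Sigma_i\ll Z_i$. By \eqref{eqn:Kexp} and \eqref{eqn:lengths}, the contribution to \eqref{eqn:matrix} is
\[
\ll\frac{M^\eps}t\cdot\frac{t_2}{t_0}\cdot\frac1{RT}\cdot\frac{R^2}{Nt_1t_2^2}\ll M^\eps\frac\Delta{Nt^2}\ll M^\eps.
\]
In the remaining range, we apply Mellin inversion to $w_0$ and move the contour to the critical line. A pole occurs only for $\psi=\psi_0$, and its residue is negligible because $|y|>M^{2\eps}$. Hence, up to a negligible error,
\[
\Sigma_i\ll M^\eps\sqrt{Z_i}\int_\R\left|L\!\left(\tfrac12+i(u-y_i),\psi^{\pm1}\right)\right|\frac{du}{(1+|u|)^{10}}.
\]
By H\"older's inequality and \eqref{eqn:fourth}, this range contributes
\[
\ll\frac{M^\eps}t\cdot t_2\cdot\frac1{RT}\cdot\frac R{t_2\sqrt{Nt_1}}\cdot t_0T\ll M^\eps.\qedhere
\]
\end{proof}

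\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Let $f\in\mathcal H$, and let $g$ be the twist by $\chi$ of the newform with the same Hecke eigenvalues. Write $L^{(M)}(s,g)$ for $L(s,g)$ without its Euler factors at $p\mid M$. The level of $g$ divides $Nt^2$. If $p$ has exponent $0$, $1$, or at least $2$ in this level, then the Euler factor at $p$ has degree $2$, $1$, or $0$, respectively. As $Nt^2$ is squarefull, the exponent plus the degree is at most $\ord_p(Nt^2)$ for every $p\mid M$. The functional equation therefore gives
\[
L^{(M)}\!\left(\tfrac12+s,g\right)\ll_JM^\eps(Nt^2)^J(1+|s|)^{2J}\qquad(\operatorname{Re}s=-J\leq-1).
\]
Applying Mellin inversion to $\Psi$ and moving the contour to this line, we find that $\Lambda(f)$ equals $L^{(M)}(\frac12,g)$ up to a negligible error. Moreover,
\[
L^{(M)}\!\left(\tfrac12,g\right)\geq L\!\left(\tfrac12,g\right)\prod_{p\mid M}\bigl(1-p^{-1/2}\bigr)^2\gg M^{-\eps}L\!\left(\tfrac12,g\right)\geq0.
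\]
Since $\sum_f\omega_f|\cB_Y(f)|^2\ll M^{O(1)}$ by \eqref{eqn:Pet}, we may replace $\Lambda(f)$ by $L^{(M)}(\frac12,g)$ in $\mathcal C(Y)$. We then discard the forms outside $\cF_k(N)$ by positivity. Lemma \ref{lem:C} yields
\[
\sum_{f\in\cF_k(N)}L\!\left(\tfrac12,f\otimes\chi\right)|\cB_Y(f)|^2\ll M^{1+\eps}\qquad(1\leq Y\leq t\sqrt N).
\]
For $f\in\cF_k(N)$, \eqref{eqn:Hecke} shows that $L(\frac12,f\otimes\chi)$ is either $O(1)$ or $O\bigl(\int_1^{t\sqrt N}|\cB_Y(f)|\,dY/Y\bigr)$. By the Cauchy--Schwarz inequality,
\[
L\!\left(\tfrac12,f\otimes\chi\right)^3\ll1+\log M\int_1^{t\sqrt N}L\!\left(\tfrac12,f\otimes\chi\right)|\cB_Y(f)|^2\,\frac{dY}Y.
\]
Summing over $f$ completes the proof.
\end{proof}

To count exceptions, we also need to average over $t$. Keeping the sum over $f$ inside the square lets us use both large sieves at once.

\begin{lemma}\label{lem:meansquare}
Let $T\geq1$ and suppose that $\sum_{f\in\cF}|\alpha_f|^2\ll N^{1+\eps}$. For odd squarefree $t\leq T$ coprime to $N$, there are numbers $\mathcal E(t)\geq0$ such that
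\[
\sum_{f\in\cF}\alpha_fL\!\left(\tfrac12,f\otimes\chi_t\right)\ll(NT)^\eps N+\mathcal E(t),\qquad\sum_t\mathcal E(t)^2\ll(NT)^\eps TN^{3/2}.
\]
\end{lemma}

\begin{proof}
Split $\cF$ into $O(N^\eps)$ classes according to weight, level, and root number. It suffices to treat one class. On it, the factor in front of the integral in \eqref{eqn:Hecke} and the range of integration do not depend on $f$. The sum over the class is therefore
\[
\ll N^{1+\eps}+\int_1^{T\sqrt N}\Bigl|\sum_f\alpha_f\cB_Y(f)\Bigr|\frac{dY}Y.
\]
In $\cB_Y(f)$ we may discard the terms with $n>Z:=(NT)^\eps T\sqrt N$. Write $n=uv$, where $v$ is the product of the odd primes that divide $n$ exactly once. The odd part of $u$ is squarefull, so $\sum_{u\leq Z}u^{-1/2}\ll Z^\eps$. With $b_u(v):=\sum_f\alpha_f\lambda_f(u)\lambda_f(v)$, the sum over $f$ becomes
\[
\sum_{u\leq Z}\frac{\chi_t(u)}{\sqrt u}\sideset{}{^*}\sum_{\substack{v\leq Z/u\\(v,u)=1}}\frac{b_u(v)\chi_t(v)}{\sqrt v}\,w\!\left(\frac{uv}Y\right).
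\]
By \eqref{eqn:DI}, for $1\leq W\leq\max(N,Z)$ we have
\[
\sum_{v\leq2W}|b_u(v)|^2\ll(NT)^\eps(N+W)N.
\]
By the Cauchy--Schwarz inequality, the terms with $v\leq N$ thus contribute $O((NT)^\eps N)$ for every $t$. For $N\leq W\leq Z$, consider the part of the inner sum with $W<v\leq2W$. By \eqref{eqn:HB}, the sum over $t$ of its absolute square is
\[
\ll(NT)^\eps(T+W)N\ll(NT)^\eps TN^{3/2}.
\]
Let $\mathcal E(t)$ be the total contribution, in absolute value, of these dyadic parts. Minkowski's inequality in $u$, $W$, and $Y$ gives the claimed bound.
\end{proof}

\section{Combining the estimates, and integers which are not represented}\label{sec:link}

We now compare Proposition \ref{prop:key} with the upper bounds of Section \ref{sec:analytic}, returning to $N=2q^2$ and $\ell=tr^2$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:2mod12}]
Let $n$ be as in Proposition \ref{prop:key}. By \eqref{eqn:gcd}, we have $(t,q)=3^\delta$ with $\delta\in\{0,1\}$, and $t':=t/3^\delta$ is coprime to $N$. If $\delta=1$, then $9\mid N$, so twisting by $\chi_3$ permutes $\cF$. With $\alpha_f:=L(\frac12,f\otimes\chi_3^\delta)$, the proposition therefore says that
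\begin{equation}\label{eqn:large}
\sum_{f\in\cF}\alpha_fL\!\left(\tfrac12,f\otimes\chi_{t'}\right)\gg\frac{\ell^{\frac12-\eps}}N.
\end{equation}
Theorem \ref{thm:cubic} with $t=1$ gives $\sum_f\alpha_f^3\ll N^{1+\eps}$. By H\"older's inequality and a second application of Theorem \ref{thm:cubic}, the left-hand side of \eqref{eqn:large} is at most
\[
(\#\cF)^{1/3}\Bigl(\sum_f\alpha_f^3\Bigr)^{1/3}\Bigl(\sum_fL\!\left(\tfrac12,f\otimes\chi_{t'}\right)^3\Bigr)^{1/3}\ll N\ell^{\frac13+\eps}.
\]
Hence $\ell\ll N^{12+\eps}$, and $n\leq\ell/q\ll m^{23+\eps}$. This is the first bound.

For the second bound, fix $\theta>0$. By the first bound we may assume that $m$ is large in terms of $\theta$. There are $O(q^{7+2\theta})$ integers $n$ with $\ell\leq N^{4+\theta}$. The other exceptions lie in $O(\log N)$ ranges $\mathcal L<\ell\leq2\mathcal L$ with $N^{4+\theta}\leq\mathcal L\leq N^{13}$.

Fix such a range, and fix $\delta$ and $r$. Then $n$ is determined by $t'\leq T:=2\mathcal L/r^2$. H\"older's inequality gives $\sum_f\alpha_f^2\ll N^{1+\eps}$, so Lemma \ref{lem:meansquare} applies. If $\eps$ is small in terms of $\theta$, then the term $(NT)^\eps N$ is of smaller order than the right-hand side of \eqref{eqn:large}. Every exception therefore has $\mathcal E(t')\gg\mathcal L^{1/2}N^{-1-\eps}$. The number of such $t'$ is
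\[
\ll N^\eps\cdot\frac{\mathcal L}{r^2}N^{3/2}\cdot\frac{N^2}{\mathcal L}\ll\frac{q^{7+\eps}}{r^2}.
\]
Summing over $r$, $\delta$, and the ranges proves the second bound, since $\theta$ was arbitrary.
\end{proof}

It remains to construct exceptions. Here no congruence condition on $m$ is needed.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\mu:=m-2$, so that $p_m(x)=\mu x(x-1)/2+x$. Suppose that $P_m(x,y,z)=n\leq X$, where $X\geq\mu$. Set
\[
s:=x+y+z,\qquad D:=x^2+y^2+z^2-xy-yz-zx.
\]
Then $D$ is the norm of an Eisenstein integer, and
\begin{equation}\label{eqn:norm}
3n=\mu D+\mu\frac{s(s-3)}2+3s,\qquad s\equiv n\pmod\mu.
\end{equation}
Since $p_m(x)\geq\mu|x|(|x|-1)/2$, each of $|x|,|y|,|z|$ is at most $3\sqrt{X/\mu}$. Thus $|s|\leq9\sqrt{X/\mu}$ and $D\ll X/\mu$.

Take $X=c\mu^3\log\mu$, with $c>0$ fixed and $m$ large. By Landau's theorem there are $O(Y/\sqrt{\log Y})$ Eisenstein norms up to $Y$. The number of possible pairs $(s,D)$ is therefore
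\[
\ll\frac{(X/\mu)^{3/2}}{\sqrt{\log\mu}}=\sqrt c\,X.
\]
Each pair determines $n$. If $c$ is small, at least half of the integers up to $X$ thus lie in $\cS_m$, which proves the first claim.

For the second claim, let $J:=\lfloor c\log\mu/\sqrt{\log\log\mu}\rfloor$, and consider $n=\mu n'$ with $1\leq n'\leq\mu^2J^2/81$. A representation of $n$ has $s=\mu j$ with $|j|\leq J$. By \eqref{eqn:norm}, the integer
\[
D_j:=3n'-3j-\frac{\mu j(\mu j-3)}2
\]
is then an Eisenstein norm. This is impossible if $\ord_p(D_j)=1$ for some prime $p\equiv2\pmod3$, in which case we say that $p$ removes $j$.

For given $p$ and $j$, this happens for exactly $p-1$ classes of $n'$ modulo $p^2$. Run through the primes $p\equiv2\pmod3$ up to $J$. By averaging, we may choose $n'$ modulo $p^2$ at each step so that $p$ removes at least a proportion $(p-1)/p^2$ of the remaining $j$. By Mertens' theorem for progressions, $O(J/\sqrt{\log J})$ values of $j$ survive. We remove each of these with its own prime $p\equiv2\pmod3$ in the range $J<p\ll J\sqrt{\log J}$.

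Altogether we have prescribed $n'$ to a modulus $\exp(O(J\sqrt{\log J}))$, which is at most $\mu$ if $c$ is small. The prescribed class contains some $n'$ with $\mu^2J^2/81-\mu<n'\leq\mu^2J^2/81$. Then $\mu n'\in\cS_m$ and $\mu n'\gg m^3(\log m)^2/\log\log m$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKK} S. Banerjee, B. Kane, and D. Kim, \emph{Sums of generalized polygonal numbers of almost prime ``length''}, arXiv:2409.07895.
\bibitem{BH} C. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\mathrm{GL}(2)$}, Springer, 2006.
\bibitem{By} V. Bykovski\u\i, \emph{A trace formula for the scalar product of Hecke series and its applications}, J. Math. Sci. \textbf{89} (1998), 915--932.
\bibitem{CU} L. Clozel and E. Ullmo, \emph{\'Equidistribution de mesures alg\'ebriques}, Compos. Math. \textbf{141} (2005), 1255--1309.
\bibitem{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. \textbf{151} (2000), 1175--1216.
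\bibitem{CHH} M. Cowling, U. Haagerup, and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.
\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.
\bibitem{DSP} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.
\bibitem{EMV} J. Ellenberg, P. Michel, and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, arXiv:1001.0897.
\bibitem{Gr} A. Granville, \emph{Consequences of ``No Siegel zeros''}, arXiv:2611.40179.
\bibitem{Guo} J. Guo, \emph{On the positivity of the central critical values of automorphic $L$-functions for $\mathrm{GL}(2)$}, Duke Math. J. \textbf{83} (1996), 157--190.
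\bibitem{HK} A. Haensch and B. Kane, \emph{Almost universal ternary sums of polygonal numbers}, arXiv:1607.06573.
\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.
\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D. Goldfeld, J. Hoffstein, and D. Lieman, Ann. of Math. \textbf{140} (1994), 161--181.
\bibitem{HPY} Y. Hu, I. Petrow, and M. Young, \emph{The cubic moment of $L$-functions for specified local component families}, arXiv:2506.14741.
\bibitem{HR} P. Humphries and M. Radziwi\l\l, \emph{Optimal small scale equidistribution of lattice points on the sphere, Heegner points, and closed geodesics}, arXiv:1910.01360.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{JL} H. Jacquet and R. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. \textbf{114}, Springer, 1970.
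\bibitem{KK} B. Kane and D. Kim, \emph{Theta series of ternary quadratic lattice cosets}, arXiv:2211.03987.
\bibitem{LMY} S.-C. Liu, R. Masri, and M. Young, \emph{Subconvexity and equidistribution of Heegner points in the level aspect}, Compos. Math. \textbf{149} (2013), 1150--1174.
\bibitem{MS} X.-Z. Meng and Z.-W. Sun, \emph{Sums of four polygonal numbers with coefficients}, Acta Arith. \textbf{180} (2017), 229--249.
\bibitem{Mo} H. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. \textbf{227}, Springer, 1971.
\bibitem{OA} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint (2026), github.com/openai/math.
\bibitem{PY} I. Petrow and M. Young, \emph{A generalized cubic moment and the Petersson formula for newforms}, Math. Ann. \textbf{373} (2019), 287--353.
\bibitem{PY2} I. Petrow and M. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. \textbf{172} (2023), 1879--1960.
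\bibitem{Wai} F. Waibel, \emph{Uniform bounds for norms of theta series and arithmetic applications}, arXiv:2012.04311.
\bibitem{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. \textbf{54} (1985), 173--242.
\bibitem{Wu} H. Wu, \emph{On Motohashi's formula}, arXiv:2001.09733.
\bibitem{YZZ} X. Yuan, S.-W. Zhang, and W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Stud. \textbf{184}, Princeton Univ. Press, 2013.
\end{thebibliography}

\end{document}
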